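\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\grp}{\mathrm G}
\newcommand{\alg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

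\title{Sharp lifetimes of stochastic patterns in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long a stable pattern, such as a travelling or rotating wave, survives in a stochastic PDE with small noise amplitude $\sigma$. The exit time $\tau_r$ from the $r$-neighbourhood of the group orbit was known to exceed $\exp(cr^2\sigma^{-2})$ with high probability, for an unspecified $c>0$. We identify the optimal $c$. When the noise respects the symmetry and the nonlinearity has a Lipschitz derivative, we prove that $\log\E\tau_r=V(r)\sigma^{-2}+O(r\sigma^{-1})$, where $V$ is the quasipotential. This holds for all small $r$, unless the noise is tangent to the orbit, and for almost every reachable $r$ below the radius of uniform attraction. The order of the error is optimal. The group may be noncommutative and noncompact, and the noise may be degenerate. For parabolic equations it may be white in space and time.
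\end{abstract}

\maketitle

\section{Introduction}
Travelling waves, solitary waves and other patterns are known to withstand weak noise for an exponentially long time \cite{HH,Mac,GWW,BH,vW}. The setting is an equation
\begin{equation}\label{eq:spde}
\rd u=[Au+F(u)+\sigma^2H(t,u)]\rd t+\sigma G(t,u)\rd W(t),\qquad u(0)=u^*,
\end{equation}
in a Banach space $\cX$, where $A$ and $F$ commute with a representation $\Pi$ of a Lie group $\grp$. The noise moves the profile $u^*$ along its orbit, so stability is measured by
\[
\cC=\{\Pi(g)u^*:g\in\grp\},\qquad d(f)=\dist(f,\cC),\qquad \tau_r=\inf\{t\ge0:d(u(t))\ge r\}.
\]
For noncommutative groups and $2$-smooth spaces, van Winden \cite[Theorem 4.9]{vW} proved that there are $c,\eps'>0$ with
\begin{equation}\label{eq:old}
\PP[\tau_\eps\le T]\le12\,T\exp(-c\eps^2\sigma^{-2}),\qquad 0<\sigma\le\eps\le\eps'.
\end{equation}
Since $c$ is not identified, \eqref{eq:old} may underestimate the lifetime by an arbitrary power. We obtain the following improvements.
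\begin{itemize}
\item Under the hypotheses of \cite{vW}, every $c<(2\rho^2)^{-1}$ is admissible, up to a change of prefactor. The number $\rho$ is read off from the linearized equation. For symmetric noise, no larger $c$ is admissible.
\item If $F'$ is Lipschitz near $u^*$, the exponent can be replaced by $-V(r)\sigma^{-2}+Cr\sigma^{-1}$, where $V(r)$ is the least energy needed to reach distance $r$. The radius need not be small. For symmetric noise there is a matching bound, so that
\begin{equation}\label{eq:main}
\big|\log\E\tau_r-V(r)\sigma^{-2}\big|\le Cr\sigma^{-1}.
\end{equation}
\item The error in \eqref{eq:main} cannot be replaced by any fixed function which is $o(\sigma^{-1})$.
\item We admit rougher noise, as anticipated in \cite[Remark 5.6]{vW}. This covers the FitzHugh--Nagumo pulse on $\R$ with multiplicative space-time white noise.
\end{itemize}
The main results are Theorems \ref{thm:constant} and \ref{thm:sharp}. Proposition \ref{prop:regular} describes the radii for which \eqref{eq:main} holds.

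\subsection{Orbital stability and exit times}
Stability on exponential timescales was obtained in Hilbert spaces by Hamster and Hupkes \cite{HH} and MacLaurin \cite{Mac}, and later for dispersive and multidimensional problems in \cite{GWW,BH}. Cylindrical noise is allowed in \cite{Mac,AM} under Hilbert--Schmidt conditions. These results bound the lifetime from below and do not identify its exponential rate.

The expected rate comes from Freidlin--Wentzell theory \cite{FW}. Its infinite-dimensional versions \cite{DPZ,Sal,SBD,GSS} treat exit from the neighbourhood of an isolated equilibrium, with an error $o(\sigma^{-2})$ in the exponent. To match their upper and lower bounds they use dissipativity, controllability, or an assumed regularity of the quasipotential. Eyring--Kramers formulas, which are finer than \eqref{eq:main}, are known for gradient equations with additive noise on bounded intervals \cite{BG,Bar}. Our attractor is a possibly noncompact manifold on which the solution keeps moving, and we assume no compactness, controllability or gradient structure. We are not aware of an earlier result which identifies even $\lim\sigma^2\log\E\tau_r$ in this setting.

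\subsection{Entropy and shadowing}
Let $E$ be the event that exit occurs in a given unit time interval. Conditioning on $E$ adds a drift $\sigma^{-1}h$ to $W$, whose mean energy is at most $\log(1/\PP[E])$. The conditioned solution thus solves a deterministic equation with control $h$, up to an error of order $\sigma$. A lower bound for the controls that can cause exit gives an upper bound for $\PP[E]$. The drift is F\"ollmer's \cite{Fol,Leo}, and the conditioning argument is Marton's \cite{Mar}. It is closely related to the variational approach to large deviations \cite{BD,SBD}.

To reach precision $\sigma$, the controlled equation must be followed for a time of order $\log(1/\sigma)$. Gronwall's inequality would then lose a power of $\sigma$, and errors along the orbit do not decay. We instead choose the starting point on $\cC$ so that the neutral component of the error vanishes at the \emph{final} time. This is a Lyapunov--Perron construction, in the spirit of the theory of normally hyperbolic manifolds \cite{BLZ}. We carry it out in frames that are reset after a fixed time, as in \cite{GWW,vW}.

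The same construction shows that nearly optimal controls decay exponentially into the past. For the matching bound we force the solution along such a control, while keeping the neutral component of the noise small.

\subsection{Outline}
Section \ref{sec:prelim} contains two probabilistic tools. The assumptions and the constant $\rho$ are introduced in Section \ref{sec:linear}, and the main results are stated in Section \ref{sec:results}. Section \ref{sec:examples} gives examples, including the one which shows that \eqref{eq:main} is optimal. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We work on a probability space $(\Omega,\cF,\PP)$ with a filtration $(\cF_t)$ satisfying the usual conditions. The process $W$ is a cylindrical Wiener process on a separable Hilbert space $\cH$. The real Banach space $\cX$ has an equivalent $2$-smooth norm, and $\gamma(\cH;\cX)$ denotes the $\gamma$-radonifying operators. For $h\in L^2(J;\cH)$ and $I\subset J$, we write $\|h\|$ and $\|h\|_I$ for the $L^2$-norms over $J$ and $I$. The supremum norm in time is $\|\cdot\|_\infty$, and $B^\top$ is the adjoint of $B$. Constants $C$ may change from line to line.

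The operator $A$ generates a $C_0$-semigroup $e^{tA}$ on $\cX$, with extrapolation space $\cX_{-1}$. We fix $\alpha\in[0,\frac12)$ and put
\[
\|B\|_\alpha=\sup_{0<s\le1}s^\alpha\|e^{sA}B\|_{\gamma(\cH;\cX)},\qquad B\in\mathcal L(\cH;\cX_{-1}).
\]
A process $B(t)$ is called progressive if $e^{sA}B(\cdot)$ is progressively measurable in $\gamma(\cH;\cX)$ for each $s>0$.

\subsection{Stochastic integration and changes of measure}
The first lemma is the factorization method \cite{DPZ,Brz}.

\begin{lemma}\label{lem:max}
There is $q>2$ such that, for $T>0$ and progressive $B$,
\[
\E\sup_{t\le T}\Big\|\int_0^te^{(t-s)A}B(s)\rd W(s)\Big\|^q\le C_T\sup_{t\le T}\E\|B(t)\|_\alpha^q.
\]
If the right-hand side is finite, the integral has a continuous version. The constant does not depend on the probability space.
\end{lemma}
\begin{proof}
Take $0<\beta<\frac12-\alpha$ and $q>1/\beta$. Let $Z(t)=\int_0^t(t-s)^{-\beta}e^{(t-s)A}B(s)\rd W(s)$. Burkholder's inequality in $2$-smooth spaces gives $\E\|Z(t)\|^q\le C_T\sup_s\E\|B(s)\|^q_\alpha$. The integral in the lemma is a constant multiple of $\int_0^t(t-s)^{\beta-1}e^{(t-s)A}Z(s)\rd s$. By H\"older's inequality this operation maps $L^q(0,T;\cX)$ boundedly into $C([0,T];\cX)$.
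\end{proof}

The second lemma constructs the F\"ollmer drift for a general filtration; compare \cite{Leo}.

\begin{lemma}\label{lem:entropy}
Let $E\in\cF_T$ with $\PP[E]>0$. There are probability measures $\QQ$ equivalent to $\PP$, with $\QQ[E]$ arbitrarily close to $1$, and progressive $\cH$-valued processes $k$, such that $\tW=W-\int_0^\cdot k\rd t$ is a cylindrical Wiener process under $\QQ$ and
\[
\E_\QQ\|k\|_{[0,T]}^2\le2\log(1/\PP[E]).
\]
\end{lemma}
\begin{proof}
Let $\QQ$ have density $D_T=(\mathbf 1_E+\delta)/(\PP[E]+\delta)$, so that $\QQ[E]\to1$ as $\delta\downarrow0$. The martingale $D_t=\E[D_T\mid\cF_t]$ is bounded away from zero, and bounded above by $1/\PP[E]$. Write $D=D_0+\int\langle\phi,\rd W\rangle+D^\perp$, with $D^\perp$ strongly orthogonal to $W$, and put $k=\phi/D_-$. By the theorems of Girsanov and L\'evy, $\tW$ is a Wiener process under $\QQ$.

Apply It\^o's formula to $D\log D$. By convexity, the jump terms and $\E[D_0\log D_0]$ are nonnegative. Hence
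\[
\log(1/\PP[E])\ge\E[D_T\log D_T]\ge\frac12\E\int_0^T\frac{\|\phi(t)\|^2}{D_{t-}}\rd t=\frac12\E_\QQ\|k\|_{[0,T]}^2.\qedhere
\]
\end{proof}

Under such a change of measure we have $\int\Psi\rd W=\int\Psi\rd\tW+\int\Psi k\rd t$. This is clear for elementary $\Psi$, and extends by continuity in probability.

\section{Symmetry and linear stability}\label{sec:linear}
\subsection{The pattern}
We begin with the deterministic equation
\begin{equation}\label{eq:pde}
\dot y=Ay+F(y).
\end{equation}
All equations are understood in the mild sense.

\begin{assumption}[Symmetry]\label{a:sym}
$\Pi$ is a strongly continuous representation of a matrix Lie group $\grp$ by linear isometries of $\cX$. Each $\Pi(g)$ commutes with $e^{tA}$ and with $F$.
\end{assumption}

Let $\alg$ be the Lie algebra of $\grp$, and let $\pi(Y)$ be the generator of $t\mapsto\Pi(e^{tY})$.

\begin{assumption}[A linearly stable pattern]\label{a:pattern}
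There are $X\in\alg$ and $u^*\in\cX$ such that $\hat u(t)=\Pi(e^{tX})u^*$ solves \eqref{eq:pde}, and the following hold.
\begin{itemize}
\item The linear map $Y\mapsto\pi(Y)u^*$ is defined on all of $\alg$, and
\begin{equation}\label{eq:taylor}
\|\Pi(e^Y)u^*-u^*-\pi(Y)u^*\|\le C\|Y\|^2.
\end{equation}
\item $F$ is Fr\'echet differentiable at $u^*$, and $A-\pi(X)+F'(u^*)$ generates a bounded $C_0$-semigroup $S^*(t)$.
\item There is a bounded projection $P_c$ onto $\cV=\{\pi(Y)u^*:Y\in\alg\}$ such that $\|S^*(t)(I-P_c)\|$ decays exponentially.
\end{itemize}
\end{assumption}

By \cite[Section 3]{vW}, $S^*(t)$ leaves $\cV$ invariant, and $S(t,s)=\Pi(e^{tX})S^*(t-s)\Pi(e^{-sX})$ is the solution operator of the linearization of \eqref{eq:pde} along $\hat u$. Split $\cV=\cV_0\oplus\cV_-$ according to whether the eigenvalues of the generator have zero or negative real part. Since $S^*$ is bounded, there are no nontrivial Jordan blocks on $\cV_0$. Let $P_0$ be the projection onto $\cV_0$ along $\cV_-\oplus\ker P_c$. Then there are $M\ge1$ and $a>0$ such that, for $t\ge0$,
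\begin{equation}\label{eq:dich}
\|P_0\|,\ \|S^*(t)\|,\ \|(S^*(t)|_{\cV_0})^{-1}\|\le M,\qquad\|S^*(t)(I-P_0)\|\le Me^{-at}.
\end{equation}

\subsection{Stochastic perturbations}
The coefficients $G$ and $H$ may depend on $\omega$.

\begin{assumption}[Coefficients]\label{a:coeff}
For each $f\in\cX$, the processes $G(\cdot,f)$ and $H(\cdot,f)$ are progressive. On bounded subsets of $\cX$ the maps $F,G,H$ are bounded and Lipschitz, uniformly in $(\omega,t)$. Here $F,H$ take values in $\cX$, and $G$ is measured in $\|\cdot\|_\alpha$. For $f$ near $u^*$,
\begin{equation}\label{eq:quad}
\|F(f)-F(u^*)-F'(u^*)(f-u^*)\|\le C\|f-u^*\|^2.
\end{equation}
\end{assumption}

Assumptions \ref{a:sym}--\ref{a:coeff} are in force throughout. Lemma \ref{lem:max} and the usual fixed point argument give a unique maximal continuous solution of \eqref{eq:spde}. It cannot blow up before $\tau_r$, because $\cC$ is bounded.

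\begin{remark}
The setting of \cite{vW} is covered with $\alpha=0$. There $\Pi$ is only uniformly bounded. It becomes isometric for the larger equivalent norm $\sup_g\|\Pi(g)f\|$, and our sharp constants refer to an invariant norm. Moreover, $A$ is a generator in that setting, since $A-\pi(X)$ generates a semigroup which commutes with $\Pi(e^{tX})$.
\end{remark}

The next two assumptions are used only where stated. The first holds whenever $F'$ is Lipschitz near $u^*$.

\begin{assumption}[Two-point estimate]\label{a:two}
For $f_1,f_2$ near $u^*$,
\[
\|F(f_1)-F(f_2)-F'(u^*)(f_1-f_2)\|\le C(\|f_1-u^*\|+\|f_2-u^*\|)\|f_1-f_2\|.
\]
\end{assumption}

An upper bound on the lifetime needs some hypothesis on the noise, which could otherwise be switched off at time $1$. We ask that its law share the symmetries of the equation.

\begin{assumption}[Symmetric noise]\label{a:noise}
$G$ does not depend on $(\omega,t)$. For each $g\in\grp$ there is an orthogonal operator $\Theta(g)$ on $\cH$ such that $G(\Pi(g)f)\Theta(g)=\Pi(g)G(f)$ for all $f\in\cX$.
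\end{assumption}

\subsection{The linear response}
Given $\omega\in\Omega$, $g\in\grp$, $0\le t'<t''$ and $h\in L^2(t',t'';\cH)$, let $\ell$ solve
\[
\dot\ell=[A+F'(\Pi(g)\hat u(t))]\ell+G(\omega,t,\Pi(g)\hat u(t))h,\qquad\ell(t')=0.
\]
We define
\begin{equation}\label{eq:rho}
\rho=\sup\dist\big(\ell(t''),\Pi(ge^{t''X})\cV\big),
\end{equation}
where the supremum is over all such data with $\|h\|\le1$. By \eqref{eq:dich}, the part of $h$ in $[t''-n-1,t''-n]$ contributes at most $Ce^{-an}$. Hence $\rho<\infty$.

Under Assumption \ref{a:noise}, and with $G(u^*)\in\gamma(\cH;\cX)$, the Hahn--Banach theorem gives
\begin{equation}\label{eq:gram}
\rho^2=\sup\Big\{\int_0^\infty\|(S^*(t)G(u^*))^\top\phi\|_\cH^2\rd t:\ \phi\in\cX',\ \|\phi\|\le1,\ \phi|_\cV=0\Big\}.
\end{equation}
Thus $\rho^2$ is the largest stationary variance of the linearized equation in the quotient $\cX/\cV$. For $\cV=\{0\}$ in a Hilbert space, it is the norm of the controllability operator familiar from linear exit problems \cite{DPZ}.

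\begin{remark}\label{rem:positive}
Under Assumption \ref{a:noise}, $\rho>0$ unless the range of $G(u^*)$ lies in $\cV$. Indeed, take $t'=0$, $g$ the identity and $h$ constant. Then $t^{-1}\Pi(e^{-tX})\ell(t)\to G(u^*)h$ in $\cX_{-1}$ as $t\downarrow0$, and if $\rho=0$ the left-hand side belongs to $\cV$.
\end{remark}

\section{Nonlinear stability and exit}\label{sec:results}
\subsection{The optimal constant}
The nonlinear counterpart of $\rho$ is defined through the controlled equation
\begin{equation}\label{eq:control}
\dot y=Ay+F(y)+G(\omega,t,y)h.
\end{equation}

\begin{definition}
The \emph{quasipotential} $V(r)\in[0,\infty]$ is the infimum of $\frac12\|h\|^2$ over all $\omega$, all $0\le t'<t''$, and all solutions of \eqref{eq:control} on $[t',t'']$ with $y(t')\in\cC$ and $d(y(t''))\ge r$. We put $\nu(r)=\sqrt{2V(r)}$.
\end{definition}

Both functions are nondecreasing and vanish for $r\le0$. Under Assumption \ref{a:noise} it suffices to take $t'=0$ and $y(0)=u^*$.

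\begin{theorem}[Optimal constant]\label{thm:constant}
Let $c_*=(2\rho^2)^{-1}\in(0,\infty]$. Then $V(\eps)/\eps^2\to c_*$ as $\eps\downarrow0$. Moreover:
\begin{enumerate}
\item[(i)] For every $0<c<c_*$ there are $C,\eps'>0$ such that
\[
\PP[\tau_\eps\le T]\le C(1+T)\exp(-c\eps^2\sigma^{-2}),\qquad T>0,\quad0<\sigma\le\eps\le\eps'.
\]
\item[(ii)] If Assumption \ref{a:noise} holds, then for every $c>c_*$ there are $C,\eps'>0$ such that
\[
\PP[\tau_\eps>T]\le2\exp\big(-C^{-1}T\exp(-c\eps^2\sigma^{-2})\big),\qquad T>0,\quad0<\sigma\le\eps\le\eps'.
\]
\end{enumerate}
\end{theorem}

\subsection{The sharp lifetime}
For fixed $\eps$, the two exponents in Theorem \ref{thm:constant} still differ by a multiple of $\sigma^{-2}$. We now close this gap, and also allow large radii.

Let $r_*$ be the supremum of all $r$ for which the solutions of \eqref{eq:pde} with $d(y(0))\le r$ are global and uniformly bounded, and satisfy $d(y(t))\to0$ uniformly. Linear stability implies $r_*>0$; see \eqref{eq:window}.

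\begin{definition}
Let $K\ge1$. A radius $r>0$ is \emph{$K$-regular} if $\nu(r)<\infty$ and
\[
|\nu(s)-\nu(r)|\le K|s-r|\qquad\text{for all }s\le(1+K^{-1})r.
\]
\end{definition}

Taking $s=0$ shows that $\nu(r)\le Kr$. Regularity does not have to be verified case by case.

\begin{proposition}\label{prop:regular}
Almost every $r>0$ with $V(r)<\infty$ is $K$-regular for some $K$. If Assumption \ref{a:two} holds and $\rho>0$, then every sufficiently small $r$ is $K$-regular with $K=\max\{1,4/\rho\}$.
\end{proposition}

\begin{theorem}[Sharp lifetime]\label{thm:sharp}
Let Assumption \ref{a:two} hold, and let $K\ge1$ and $0<r_1<r_*$. There is $C$ such that the following hold for all $K$-regular $r\le r_1$, all $0<\sigma\le r/C$ and all $T>0$.
\begin{enumerate}
\item[(i)] We have
\[
\PP[\tau_r\le T]\le(1+T)\exp\big(-V(r)\sigma^{-2}+Cr\sigma^{-1}\big).
\]
\item[(ii)] If Assumption \ref{a:noise} holds as well, then
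\[
\PP[\tau_r>T]\le2\exp\Big(-T\exp\big(-V(r)\sigma^{-2}-Cr\sigma^{-1}\big)\Big),
\]
and $|\log\E\tau_r-V(r)\sigma^{-2}|\le Cr\sigma^{-1}$.
\end{enumerate}
\end{theorem}

The exceptional radii can be approached from both sides by regular ones. Since $\tau_r$ is monotone in $r$, Assumptions \ref{a:two} and \ref{a:noise} therefore give
\[
V(r-)\le\liminf_{\sigma\downarrow0}\sigma^2\log\E\tau_r\le\limsup_{\sigma\downarrow0}\sigma^2\log\E\tau_r\le V(r+)
\]
for \emph{every} $r\in(0,r_*)$ with $V(r+)<\infty$.

\begin{remark}
The condition $r<r_*$ cannot simply be dropped. If a one-dimensional gradient diffusion exits by descending through a second well, then $V(r)$ adds the two barriers, whereas the mean exit time is governed by the higher one \cite{FW}.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{The FitzHugh--Nagumo pulse with white noise}
Consider on $\R$ the system
\begin{equation}\label{eq:fhn}
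\begin{aligned}
\rd u_1&=[\partial_x^2u_1+u_1(u_1-b_0)(1-u_1)-u_2]\rd t+\sigma\chi(u_1)\rd W,\\
\rd u_2&=[b_1\partial_x^2u_2+b_2(u_1-b_3u_2)]\rd t,
\end{aligned}
\end{equation}
where $\cH=L^2(\R)$ and $\chi$ is a nonzero polynomial with $\chi(0)=0$. We take the parameters and the stable pulse $u^*$ of \cite[Section 5.1]{vW}. There Assumptions \ref{a:sym} and \ref{a:pattern} are verified for the translation group on $\cX=H^{s,p}(\R;\R^2)$, for $2\le p<\infty$ and $s>1/p$. The stability result there requires $W$ to be convolved with a kernel in $H^s$.

\begin{theorem}
Let $2<p<\infty$ and $1/p<s<1/2$, and measure distances in $H^{s,p}$. For \eqref{eq:fhn} we have $0<\rho<\infty$, and there are $C,r_0>0$ such that \eqref{eq:main} holds whenever $0<C\sigma\le r\le r_0$. Moreover, $V(r)\sim r^2/(2\rho^2)$ as $r\downarrow0$.
\end{theorem}
\begin{proof}
Since $H^{s,p}$ is a Banach algebra, $F$ and $f\mapsto\chi(f)$ are smooth, and Lipschitz on bounded sets. This gives Assumption \ref{a:two}. Together with Lemma \ref{lem:white} it gives Assumption \ref{a:coeff}, with $\alpha=\frac14+\frac s2$. Assumption \ref{a:noise} holds with $\Theta$ the translations of $L^2(\R)$. Multiplication by $\chi(u_1^*)\not\equiv0$ has infinite rank, so $\rho>0$ by Remark \ref{rem:positive}. Now apply Proposition \ref{prop:regular} and Theorems \ref{thm:constant} and \ref{thm:sharp}.
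\end{proof}

\subsection{Rotating waves}
Let $\grp=\mathrm{SE}(2)$, and let $u^*$ be a rotating wave as in \cite[Section 5.2]{vW}. Noise of the form $\chi(u)(\phi*\rd W)$ with radial $\phi$ satisfies Assumption \ref{a:noise}, with $\Theta$ the action of $\grp$ on $L^2(\R^2)$. Suppose that Assumptions \ref{a:sym}--\ref{a:coeff} hold in a Hilbert space, with $G(u^*)$ Hilbert--Schmidt. Let $P^\perp$ be the orthogonal projection onto the complement of $\partial_1u^*$, $\partial_2u^*$ and $(x_1\partial_2-x_2\partial_1)u^*$. By \eqref{eq:gram}, $\rho^2$ is the largest eigenvalue of
\[
\int_0^\infty P^\perp S^*(t)G(u^*)G(u^*)^\top S^*(t)^\top P^\perp\rd t.
\]
In particular, the optimal constant can be computed without the adjoint eigenfunctions that are needed to track the phase.

\subsection{Optimality of the error term}
In this generality there is no Eyring--Kramers formula with a prefactor polynomial in $\sigma$.

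\begin{proposition}
Let $\psi(\sigma)\ge0$ tend to zero as $\sigma\downarrow0$. There is an equation satisfying Assumptions \ref{a:sym}--\ref{a:noise}, with $r_*=\infty$ and $V(r)=r^2$ on $[0,2]$, such that
\[
\log\E\tau_1\le V(1)\sigma^{-2}-\psi(\sigma)\sigma^{-1}\qquad\text{for all small }\sigma.
\]
\end{proposition}
\begin{proof}
Put $m=\lceil\sigma^{-4}\rceil$. The tails of a convergent series with decreasing terms can decay arbitrarily slowly. We may therefore fix $q_1\ge q_2\ge\dots>0$ with $\sum q_k\le1$ and
\[
b^2\coloneqq\sum_{k>m}q_k\ge\psi(\sigma)+\sqrt\sigma\qquad\text{for small }\sigma.
\]
Take $\cX=\cH=\R\oplus\ell^2$, the trivial group, $u^*=0$, and
\[
\rd x=-x\rd t+\sigma\chi(y)\rd W_0,\qquad\rd y_k=-y_k\rd t+\sigma\sqrt{q_k}\rd W_k\quad(k\ge1).
\]
Here $\chi(y)=1+\min\{1,\dist(y,\mathcal K)\}$ and $\mathcal K=\{y:\sum y_k^2/q_k\le4\}$. A controlled solution starting at $0$ satisfies $y_k^2/q_k\le\frac12\|h_k\|^2$. If $\frac12\|h\|^2\le4$, then $\chi(y)\equiv1$, and so $x^2+\|y\|^2\le\frac12\|h\|^2$. Equality is approached by controlling only $x$ over a long interval. Thus $V(r)=r^2$ on $[0,2]$.

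Start the system at any point, and let $T=\log(1/\sigma)$. Write $y_{>m}=(y_k)_{k>m}$. Since $q_m\le\sigma^4$, we have $\dist(y,\mathcal K)\ge\|y_{>m}\|-2\sigma^2$. For $t\ge1$ the Gaussian vector $y_{>m}(t)$ satisfies
\[
\E\|y_{>m}(t)\|^2\ge\sigma^2b^2/4,\qquad\E\|y_{>m}(t)\|^4\le3(\E\|y_{>m}(t)\|^2)^2.
\]
By the Paley--Zygmund inequality, $\chi(y(t))\ge1+\sigma b/5$ with probability at least $1/6$, for small $\sigma$. So with probability at least $1/12$ this holds on a subset of $[T-1,T]$ of measure at least $1/12$. On that event, $x(T)$ is conditionally Gaussian given $y$, with variance
\[
\sigma^2\int_0^Te^{-2(T-t)}\chi(y(t))^2\rd t\ge\tfrac12\sigma^2(1+c\sigma b)
\]
for an absolute $c>0$. Whatever its mean, we get $\PP[|x(T)|\ge1]\ge c'\sigma\exp(-\sigma^{-2}+c'b\sigma^{-1})$. By the Markov property, $\E\tau_1$ is at most $T$ divided by this bound. The claim follows since $b\ge\max\{\sqrt{\psi(\sigma)},\sigma^{1/4}\}$.
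\end{proof}

The coefficient $G$ in this example is only Lipschitz. We do not address whether smooth coefficients give a smaller error.

\section{Proofs of the main results}\label{sec:proofs}
All statements concern trajectories before they leave a bounded set. We therefore compose $F,G,H$ with the radial retraction onto a large ball, which is Lipschitz and commutes with $\Pi$. The coefficients are then globally bounded and Lipschitz, and all solutions are global. The estimate \eqref{eq:quad}, and Assumption \ref{a:two} when imposed, hold on all of $\cX$. For Theorem \ref{thm:sharp} we fix $r_2\in(r_1,r_*)$, and take the ball to contain all solutions of \eqref{eq:pde} with $d(y(0))\le r_2$. For $t<0$ we set $G=0$, $H=0$ and $u(t)=\hat u(t)$.

\subsection{Controlled paths}
Fix $\omega$. No constant below depends on it. A \emph{path} on an interval $J$ is a pair $(y,h)\in C(J;\cX)\times L^2(J;\cH)$. Its \emph{residual}, and its \emph{defect} on $I\subset J$, are
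\begin{gather*}
z(t,s)=y(t)-e^{(t-s)A}y(s)-\int_s^te^{(t-t')A}\big[F(y(t'))+G(t',y(t'))h(t')\big]\rd t',\\
\df(I)=\sup\{\|z(t,s)\|:s\le t,\ s,t\in I\}.
\end{gather*}
A path is \emph{exact} if $z=0$. If an exact path starts on $\cC$ and reaches distance $s$, then $\|h\|\ge\nu(s)$. We extend such a path backward by a trajectory on $\cC$, with zero control.

On $[0,T]$, let $\Sigma z$ denote the solution $w$ of $w(t)=z(t)+\int_0^te^{(t-s)A}F'(\hat u(s))w(s)\rd s$. The operator $\Sigma$ is bounded on $C([0,T];\cX)$. Put
\[
\Lambda h=\Sigma\int_0^\cdot e^{(\cdot-s)A}G(s,\hat u(s))h(s)\rd s.
\]
This is the linear response appearing in \eqref{eq:rho}. Time shifts and conjugation by $\Pi(g)$ preserve the bounds on $G$. Estimates on $[0,T]$ around $\hat u$ therefore hold, with the same constants, on any interval of length $T$ around any trajectory on $\cC$.

\begin{lemma}\label{lem:compare}
Let $(y_i,h_i)$, $i=1,2$, be paths on $[0,T]$ with $\|h_i\|\le R$ and residuals $z_i=z_i(\cdot,0)$. Put
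\[
w=y_1-y_2,\quad\Delta=\|w(0)\|+\|h_1-h_2\|+\|z_1-z_2\|_\infty,\quad\mu=\|y_2-\hat u\|_\infty+\|h_2\|.
\]
Then $\|w\|_\infty\le C_{T,R}\Delta$. If $(y_2,h_2)=(\hat u,0)$, or if Assumption \ref{a:two} holds, then also
\begin{equation}\label{eq:expand}
\|w-S(\cdot,0)w(0)-\Lambda(h_1-h_2)-\Sigma(z_1-z_2)\|_\infty\le C_{T,R}(\mu+\Delta)\Delta.
\end{equation}
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Big\|\int_0^te^{(t-s)A}B(s)h(s)\rd s\Big\|^2\le C\|h\|^2\int_0^t(t-s)^{-2\alpha}\|B(s)\|_\alpha^2\rd s.
\]
Hence $\|w(t)\|^2\le C\Delta^2+C\int_0^t(t-s)^{-2\alpha}\|w(s)\|^2\rd s$. The singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} gives the first claim. The function on the left of \eqref{eq:expand} is $\Sigma$ applied to the convolution of $e^{tA}$ with
\[
[F(y_1)-F(y_2)-F'(\hat u)w]+[G(y_1)-G(y_2)]h_1+[G(y_2)-G(\hat u)](h_1-h_2).
\]
Each term contributes $O((\mu+\Delta)\Delta)$. For the first one we use \eqref{eq:quad} or Assumption \ref{a:two}, transported to $\hat u(t)$ by symmetry.
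\end{proof}

To linearize $d$, we must exclude that distant parts of the orbit accumulate at $u^*$. This follows from stability.

\begin{lemma}[The orbit is embedded]\label{lem:embed}
Every $f\in\cC$ sufficiently close to $u^*$ equals $\Pi(e^Y)u^*$ for some $Y$ with $\|Y\|\le C\|f-u^*\|$. Consequently, every point sufficiently close to $\cC$ has a nearest point on $\cC$, and
\begin{equation}\label{eq:flat}
|d(u^*+v)-\dist(v,\cV)|\le C\|v\|^2,\qquad v\in\cX.
\end{equation}
\end{lemma}
\begin{proof}
The stabilizer $\grp_*$ of $u^*$ is closed and has Lie algebra $\{Y:\pi(Y)u^*=0\}$. So the orbit map is an injective $C^1$ immersion of $\grp/\grp_*$, with image $\cC$. Let $\varrho$ be the induced length metric on $\grp/\grp_*$, regarded as a metric on $\cC$ which is infinite between components. It is invariant and dominates the norm distance. It is complete, because closed balls of a fixed small radius are compact. By \eqref{eq:taylor} there is $\delta_0>0$ such that $\varrho(f,u^*)\le\delta_0$ implies
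\begin{equation}\label{eq:local}
f=\Pi(e^Y)u^*\quad\text{with}\quad\|Y\|+\varrho(f,u^*)\le C\|f-u^*\|.
\end{equation}

Let $f=\Pi(g)u^*$, with $\delta=\|f-u^*\|$ small. Fix $T$ with $Me^{-aT}\le\frac14$. The curve $p(t)=\Pi(e^{-tX}ge^{tX})u^*$ is $\varrho$-continuous and starts at $f$. Lemma \ref{lem:compare}, applied to the solution $\Pi(g)\hat u$, gives
\[
\sup_{t\le T}\|p(t)-u^*\|\le C\delta,\qquad p(T)=u^*+S^*(T)(f-u^*)+O(\delta^2).
\]
By \eqref{eq:local} and invariance, $\varrho(p(t),f)\le\delta_0$ implies $\varrho(p(t),f)\le C\delta<\delta_0$. Continuity then gives $\varrho(p(T),f)\le C\delta$. Choose $Y=O(\delta)$ with $\pi(Y)u^*=S^*(T)P_0(f-u^*)$. By \eqref{eq:taylor} and \eqref{eq:dich}, $\|p(T)-\Pi(e^Y)u^*\|\le\delta/2$.

We have moved $f$ and $u^*$ by $O(\delta)$ in the metric $\varrho$ and halved their norm distance. By invariance we can repeat this. The two resulting sequences are $\varrho$-Cauchy and have the same limit. Thus $\varrho(f,u^*)\le C\delta$, and \eqref{eq:local} gives the first claim.

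Nearest points now exist by compactness of bounded sets in $\alg$. For small $v$, \eqref{eq:flat} follows from the first claim and \eqref{eq:taylor}. For other $v$ it is trivial, as both distances are at most $\|v\|$.
\end{proof}

Combine \eqref{eq:expand}, \eqref{eq:flat} and \eqref{eq:dich}. For a path on $[0,T]$ with $\|h\|\le1$, $v_0=y(0)-u^*$ and $\zeta=\df([0,T])\le1$, we obtain
\begin{equation}\label{eq:window}
\big|d(y(T))-\dist(\Lambda h(T),\Pi(e^{TX})\cV)\big|\le Me^{-aT}\|v_0\|+C_T(\zeta+\|v_0\|^2+\|h\|^2).
\end{equation}

\subsection{From paths to probabilities}
Suppose that $\tW=W-\sigma^{-1}\int_0^\cdot h\rd t$ is a Wiener process under an equivalent measure $\QQ$. Then $(u,h)$ is a path whose residual, for $0\le s\le t$, is
\begin{equation}\label{eq:residual}
z(t,s)=\sigma\int_s^te^{(t-t')A}G(t',u)\rd\tW(t')+\sigma^2\int_s^te^{(t-t')A}H(t',u)\rd t'.
\end{equation}
Note that $z(t,s)=z(t,s_0)-e^{(t-s)A}z(s,s_0)$. So for $\sigma\le1$ and any deterministic interval $I$, Lemma \ref{lem:max} gives
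\begin{equation}\label{eq:defect}
(\E_\QQ\df(I)^q)^{1/q}\le C_{|I|}\,\sigma.
\end{equation}
This also holds conditionally on the past of $I$.

Given a final time $t_0$ and a length $T_0$, we number \emph{windows} backward in time:
\[
t_n=t_0-nT_0,\qquad I_n=[t_{n+1},t_n].
\]

\begin{lemma}\label{lem:transfer}
Suppose that, for every $\omega$ and $t_0$, each path on $(-\infty,t_0]$ with $d(y)\le r$ and $d(y(t_0))=r$ satisfies
\begin{equation}\label{eq:cost}
\|h\|\ge b-C_0\sum_{n\ge0}2^{-n}\df(I_n).
\end{equation}
Then $\PP[\tau_r\le T]\le(1+T)\exp(-\frac12(b\sigma^{-1}-C)_+^2)$ for $\sigma\le1$. The constant $C$ depends on $C_0$ and $T_0$, but not on $r,b,\sigma,T$.
\end{lemma}
\begin{proof}
For an integer $j\ge0$, let $E=\{j<\tau_r\le j+1\}$, and suppose that $\PP[E]>0$. Take $\QQ$ and $k$ from Lemma \ref{lem:entropy} on $[0,j+1]$. Put $h=\sigma k$, extended by zero. On $E$ we apply \eqref{eq:cost} to $(u,h)$ with $t_0=\tau_r$. There $I_n$ lies in the deterministic interval $I_n'=[j-(n+1)T_0,j+1-nT_0]$. Thus $b\mathbf 1_E\le\|h\|+C_0\sum2^{-n}\df(I_n')$. Taking $\QQ$-expectations and using \eqref{eq:defect} gives
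\[
b\,\QQ[E]\le\sigma\sqrt{2\log(1/\PP[E])}+C\sigma.
\]
Let $\QQ[E]\to1$, solve for $\PP[E]$, and sum over $j<T$.
\end{proof}

For the bounds in the other direction we use three standard observations.

\emph{Shifting.} For deterministic $h\in L^2(0,T;\cH)$, let $\QQ$ be the Girsanov measure for which $\tW$ is a Wiener process. Since $\mathrm d\PP/\mathrm d\QQ=\exp(-\sigma^{-1}\int\langle h,\rd\tW\rangle-\frac12\sigma^{-2}\|h\|^2)$,
\begin{equation}\label{eq:shift}
\PP[E]\ge\QQ[E]\exp(-\tfrac12\sigma^{-2}\|h\|^2)\qquad\text{if }\textstyle\int_0^T\langle h,\rd\tW\rangle\le0\text{ on }E.
\end{equation}

\emph{Repeating.} Let $p\le\frac12$. If $\PP[\tau_r\le t+T_1\mid\cF_t]\ge p$ on $\{\tau_r>t\}$ for all $t$, then
\begin{equation}\label{eq:repeat}
\PP[\tau_r>T]\le(1-p)^{\lfloor T/T_1\rfloor}\le2\exp(-pT/T_1).
\end{equation}

\emph{Resetting.} Let Assumption \ref{a:noise} hold. As $\grp$ is separable, we can partition $\Omega$ into countably many $\cF_t$-events, on each of which a fixed $g$ satisfies $\|u(t)-\Pi(g)u^*\|\le d(u(t))+\sigma$. Conditionally on one of them, $\Pi(g)^{-1}u(t+\cdot)$ solves the same equation, with another Wiener process and another $H$ obeying the same bounds. When estimating conditional probabilities, we may thus assume that $t=0$ and $\|u(0)-u^*\|\le d(u(0))+\sigma$.

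\subsection{Small radii}
\begin{proof}[Proof of Theorem \ref{thm:constant}]
(i) Choose $c_1\in(c,c_*)$, so that $\rho\sqrt{2c_1}<1$. Consider a path as in Lemma \ref{lem:transfer}, with $r=\eps$. Suppose that $\|h\|\le\sqrt{2c_1}\eps$ and $\df(I_0)\le\theta\eps$. Apply \eqref{eq:window} on $I_0$, around the trajectory through a point nearest to $y(t_1)$. This gives
\[
\eps\le\big(\rho\sqrt{2c_1}+Me^{-aT_0}+C_{T_0}\theta+C_{T_0}(1+2c_1)\eps\big)\eps.
\]
This is impossible if we take $T_0$ large, and then $\theta$ and $\eps'$ small. Hence every such path satisfies
\[
\|h\|\ge\sqrt{2c_1}\,\big(\eps-\theta^{-1}\df(I_0)\big).
\]
Now (i) follows from Lemma \ref{lem:transfer}, because $\frac12(\sqrt{2c_1}x-C)_+^2\ge cx^2-C'$ for $x\ge0$. Applied to exact paths, the same inequality shows that $\liminf V(\eps)/\eps^2\ge c_*$.

Next let $c>c_*$. By \eqref{eq:rho} there is a control $h_0$, with $\|h_0\|\le\sqrt{2c}$, whose linear response ends at distance $1+2\theta>1$ from the tangent space. By \eqref{eq:window}, the corresponding exact path with control $\eps h_0$ reaches distance $\eps$ when $\eps$ is small. So $\limsup V(\eps)/\eps^2\le c_*$.

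(ii) Under Assumption \ref{a:noise} we may take this response along $\hat u$, on an interval $[0,T_1]$. By prepending a zero control we may assume that $2Me^{-aT_1}\le\theta$. After resetting, $\|u(0)-u^*\|\le2\eps$. Shift by $h=\eps h_0$. By \eqref{eq:defect} and Markov's inequality, with $\QQ$-probability at least $\frac14$ we have both $\df([0,T_1])\le C\sigma$ and $\int\langle h,\rd\tW\rangle\le0$. On this event \eqref{eq:window} gives
\[
d(u(T_1))\ge(1+\theta)\eps-C(\sigma+\eps^2)\ge\eps,
\]
provided that $C_1\sigma\le\eps\le C_1^{-1}$ for a large constant $C_1$. By \eqref{eq:shift}, we can use \eqref{eq:repeat} with $p=\frac14\exp(-c\eps^2\sigma^{-2})$. If $\sigma\le\eps<C_1\sigma$, we use $\tau_\eps\le\tau_{C_1\sigma}$ instead, with $\eps'=C_1^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
The monotone function $\nu$ is differentiable almost everywhere in the interior of $\{\nu<\infty\}$. Each positive point of differentiability is $K$-regular for some $K$.

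For the second claim, Theorem \ref{thm:constant} gives $\nu(r)\le2r/\rho$ for small $r$. Take an exact path $(y,h)$ from $\cC$, with $\|h\|\le3r/\rho$, which first reaches distance $r$ at time $t_0$. Fix $T$ with $Me^{-aT}\le\frac18$. For $0<\eta\le1$, multiply the control by $1+\eta$ on $[t_0-T,t_0]$. Let $f=y(t_0)$, and let $f_1$ be the endpoint of the new exact path.

We linearize on $[t_0-T,t_0]$ around the trajectory through a point nearest to $y(t_0-T)$. By symmetry we may assume that this trajectory ends at $u^*$. Let $\ell$ be the linear response to $h$ over this interval. By \eqref{eq:expand} and \eqref{eq:dich},
\[
f_1-f=\eta\ell+O(\eta r^2),\qquad\|f_1-u^*-v-(1+\eta)\ell\|\le r/8+O(r^2),
\]
for some $v\in\cV$ of size $O(r)$. By Lemma \ref{lem:embed}, $f_1$ has a nearest point $m_1=\Pi(e^Y)u^*$ with $Y=O(r)$. Put $v_1=\pi(Y)u^*-v\in\cV$. Since $\cV$ is finite-dimensional, $\Pi(e^Y)v_1=v_1+o(r)$ as $r\to0$, uniformly in the path and in $\eta$. Hence
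\[
\|(1+\eta)\ell-(f_1-m_1)-\Pi(e^Y)v_1\|\le r/8+o(r).
\]
Eliminating $\ell$, we obtain
\[
\Big\|f-\Pi(e^Y)\Big(u^*-\frac\eta{1+\eta}v_1\Big)-\frac{f_1-m_1}{1+\eta}\Big\|\le\eta\big(r/8+o(r)\big).
\]
By \eqref{eq:flat}, $d(u^*-\frac{\eta}{1+\eta}v_1)=O(\eta^2r^2)$. For small $r$ this yields $r\le d(f_1)/(1+\eta)+\eta r/4$, and so $d(f_1)\ge(1+\eta/2)r$.

Taking the infimum over paths gives $\nu((1+\eta/2)r)\le(1+\eta)\nu(r)$. Therefore $\nu(s)-\nu(r)\le4(s-r)/\rho$ for $r\le s\le3r/2$. It follows that $\nu$ is $(4/\rho)$-Lipschitz near zero.
\end{proof}

\subsection{Shadowing}
From now on Assumption \ref{a:two} holds, and $\lambda=2M\ge2$. We first treat paths which stay very close to $\cC$.

\begin{lemma}\label{lem:shadow}
There are $T_0,\delta,D>0$ with the following property. Let $N\ge1$ and $0<\beta\le\delta$. Let $(y,h)$ be a path on $[t_N,t_0]$ with $d(y(t_N))\le\beta$ and
\[
d(y(t_n))\le\delta,\qquad\|h\|_{I_n}\le\delta,\qquad\df(I_n)\le\beta\lambda^{n-N}\qquad(0\le n<N).
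\]
Then there is an exact path $(\bar y,h)$ with $\bar y(t_N)\in\cC$ and $\|\bar y(t_0)-y(t_0)\|\le D\beta\lambda^{-N}$.
\end{lemma}
\begin{proof}
Put $\theta=(8M\lambda)^{-1}$, and fix $T_0$ with $Me^{-aT_0}\le\theta/2$. Let $\Pi(g_n)u^*$ be a point nearest to $y(t_n)$. By Lemma \ref{lem:compare}, it lies within $C\delta$ of $\Pi(g_{n+1}e^{T_0X})u^*$. By Lemma \ref{lem:embed} we can choose the $g_n$ successively so that
\[
g_n=g_{n+1}e^{T_0X}e^{Y_n},\qquad\|Y_n\|\le C\delta.
\]
Consider the exact path on $I_n$ with control $h$ which starts at $y(t_{n+1})+\Pi(g_{n+1})w$. Write its endpoint as $y(t_n)+\Pi(g_n)\Psi_n(w)$. The map $\Psi_n$ is continuous. For $\delta,\|w\|\le1$, \eqref{eq:expand} gives
\[
\|\Psi_n(w)-\Pi(e^{-Y_n})S^*(T_0)w\|\le C_1\df(I_n)+C_1(\delta+\|w\|)\|w\|,
\]
with $C_1\ge1$. As $Y\to0$, $\Pi(e^{-Y})$ tends to the identity uniformly on the unit ball of $\cV_0$. Also $\|S^*(T_0)(I-P_0)\|\le\theta/2$. So there is $\delta_1>0$ such that, for $\delta,\|w\|\le\delta_1$,
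\[
\Psi_n(w)=S^*(T_0)P_0w+R_n(w),\qquad\|R_n(w)\|\le\theta\|w\|+C_1\df(I_n).
\]

Put $D=4MC_1$ and $b_n=D\beta\lambda^{n-N}$, and require that $2D\delta\le\delta_1$. Fix a linear map $Z\colon\cV_0\to\alg$ with $\pi(Zc)u^*=c$. Let $c_0=0$, and let $c_1,\dots,c_N\in\cV_0$ satisfy $\|c_n\|\le b_n$. Define $w_n=c_n+s_n$ recursively, for $n=N,\dots,0$, by
\[
s_N=\Pi(e^{Zc_N})u^*-\Pi(g_N)^{-1}y(t_N)-c_N,\qquad s_n=R_n(w_{n+1}).
\]
We claim that $\|s_n\|\le b_n/(2M)$. For $n=N$ and small $\delta$, this follows from $\|s_N\|\le\beta+Cb_N^2$. If it holds for $n+1$, then $\|w_{n+1}\|\le2b_{n+1}\le\delta_1$, and
\[
\|s_n\|\le(2\theta\lambda+C_1/D)b_n=b_n/(2M).
\]
Now set
\[
c_{n+1}'=(S^*(T_0)|_{\cV_0})^{-1}c_n-P_0s_{n+1},\qquad0\le n<N.
\]
Then $\|c_{n+1}'\|\le Mb_n+b_{n+1}/2=b_{n+1}$. So $c\mapsto c'$ is a continuous self-map of a product of finite-dimensional balls. By Brouwer's theorem it has a fixed point.

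At a fixed point, $S^*(T_0)P_0w_{n+1}=c_n$, and hence $\Psi_n(w_{n+1})=w_n$. The exact path starting at $\Pi(g_Ne^{Zc_N})u^*$ therefore satisfies $\bar y(t_n)=y(t_n)+\Pi(g_n)w_n$. Finally, $\|w_0\|=\|s_0\|\le b_0$.
\end{proof}

We keep this $T_0$. By \eqref{eq:window} we can decrease $\delta$ so that, for paths with $h=0$,
\begin{equation}\label{eq:halve}
d(y(t+T_0))\le\tfrac12d(y(t))+C\df([t,t+T_0])
\end{equation}
whenever $d(y(t))$ and this defect are at most $\delta$. By the definition of $r_*$ and Lemma \ref{lem:compare}, there are an integer $m\ge1$ and $\kappa\in(0,\delta]$ with the following property.
\begin{itemize}
\item[(A)] Suppose that a path starts with $d\le r_2$, and that on each of $m$ consecutive windows its control norm and its defect are at most $\kappa$. Then it ends with $d\le\delta$.
\end{itemize}

Let $r\le r_1$ be $K$-regular. Enlarging $K$, we may assume that $(1+K^{-1})r_1\le r_2$. Put $r^+=(1+K^{-1})r$. All constants below may depend on $K$ and $r_1$, but not on $r$, $\sigma$ or $N$. The next lemma removes the smallness condition. It rests on the fact that a nearly optimal path cannot afford to spend much energy long before it exits.

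\begin{lemma}\label{lem:key}
There are $\kappa_0,N_0,C_*>0$ with the following property. Let $(y,h)$ be a path on $[t_N,t_0]$ with
\begin{equation}\label{eq:keyhyp}
d(y)\le r^+,\qquad d(y(t_0))\ge r,\qquad\df(I_n)\le\kappa_0r\lambda^{n-N}\quad(0\le n<N).
\end{equation}
If $N\ge N_0$ and $\|h\|\le\nu(r)+\kappa_0r$, then there is an exact path $(\bar y,h)$ on $[t_{N-m},t_0]$, starting on $\cC$, with $\|\bar y(t_0)-y(t_0)\|\le C_*r\lambda^{-N}$. For all $N\ge0$, \eqref{eq:keyhyp} alone implies
\begin{equation}\label{eq:keycost}
\|h\|_{[t_N,t_0]}\ge\nu(r)-Cr\lambda^{-N}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\kappa_0\le1$ with $\kappa_0r_2\le\kappa$ and $4\kappa_0(K+1)r_2^2\le\kappa^2$. Call $I_n$ \emph{active} if $\|h\|_{I_n}>\kappa$. Since $\|h\|\le(K+1)r_2$, at most $k=\lfloor(K+1)^2r_2^2\kappa^{-2}\rfloor$ windows are active.

Suppose that $i+m<j\le N$, and that none of $I_i,\dots,I_{j-1}$ is active. Put $\beta=\min\{\delta,2r\}$, and note that $\beta\ge\kappa_0r$. By (A), $d(y(t_n))\le\beta$ for $i\le n\le j-m$. Lemma \ref{lem:shadow} on $[t_{j-m},t_i]$ gives an exact path from $\cC$ whose error at $t_i$ is at most $D\beta\lambda^{i+m-j}$. Continue this path to $t_0$. By Lemma \ref{lem:compare} and \eqref{eq:keyhyp},
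\begin{equation}\label{eq:block}
\|\bar y(t_0)-y(t_0)\|\le\Gamma_i\,r\lambda^{-j},
\end{equation}
where $\Gamma_i$ does not depend on $j$ or $N$. By regularity,
\begin{equation}\label{eq:blockcost}
\|h\|_{[t_j,t_0]}\ge\nu(r-\Gamma_ir\lambda^{-j})\ge\nu(r)-K\Gamma_ir\lambda^{-j}.
\end{equation}

Let $n_0=0$, and choose $n_{l+1}>n_l+m$ with $K\Gamma_{n_l}\lambda^{-n_{l+1}}\le\kappa_0$. Put $N_0=n_{k+1}$. For some $l\le k$, no $I_n$ with $n_l\le n<n_{l+1}$ is active. By \eqref{eq:blockcost}, the squared norm of $h$ before time $t_{n_{l+1}}$ is at most
\[
(\nu(r)+\kappa_0r)^2-(\nu(r)-\kappa_0r)_+^2\le4\kappa_0(K+1)r^2\le\kappa^2.
\]
So no $I_n$ with $n_l\le n<N$ is active. We may therefore use \eqref{eq:block} and \eqref{eq:blockcost} with $i=n_l$ and $j=N$. This proves the first claim, with $C_*=\max_{l\le k}\Gamma_{n_l}$, and also \eqref{eq:keycost} in this case.

If $\|h\|>\nu(r)+\kappa_0r$, then \eqref{eq:keycost} is trivial. If $N<N_0$, it holds with $C=K\lambda^{N_0}$.
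\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Consider a path as in Lemma \ref{lem:transfer}, and put $\mathcal E=\sum_n2^{-n}\df(I_n)$. If $\mathcal E\le\kappa_0r\lambda^{-N}$, then \eqref{eq:keyhyp} holds. Apply \eqref{eq:keycost} with the largest such $N\ge0$, or let $N\to\infty$ if $\mathcal E=0$. This gives $\|h\|\ge\nu(r)-C\mathcal E$. If there is no such $N$, the same bound follows from $\nu(r)\le Kr\le K\mathcal E/\kappa_0$.

Thus Lemma \ref{lem:transfer} applies with $b=\nu(r)$. We conclude by noting that
\[
\tfrac12(\nu(r)\sigma^{-1}-C)_+^2\ge V(r)\sigma^{-2}-CKr\sigma^{-1}.\qedhere
\]
\end{proof}

\subsection{Forcing an exit}
Now let Assumption \ref{a:noise} hold as well. We number windows forward, by $s_j=jT_0$ and $J_j=[s_j,s_{j+1}]$.

\begin{lemma}\label{lem:optimal}
For every large $N$ there is an exact path $(\bar y,h)$ on $[0,s_N]$, with $\bar y(0)=u^*$, such that
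\[
\|h\|\le\nu(r)+Cr\lambda^{-N},\qquad d(\bar y(s_N))\ge r+r\lambda^{-N},\qquad\sum_{j<N}\mu_j\le C,
\]
where $\mu_j=\sup_{J_j}\|\bar y-\hat u\|+\|h\|_{J_j}$.
\end{lemma}
\begin{proof}
For large $N$ we have $r'=r+(C_*+1)r\lambda^{-N}\le r^+$. By regularity there is an exact path $(y,h)$ from $\cC$, with $\|h\|\le\nu(r)+Cr\lambda^{-N}$, which first reaches distance $r'$ at a time $t_0$. It satisfies \eqref{eq:keyhyp} with any $n$ in place of $N$. So \eqref{eq:keycost} gives, for $n<N$,
\[
\|h\|_{I_n}^2\le(\nu(r)+Cr\lambda^{-N})^2-(\nu(r)-Cr\lambda^{-n})_+^2\le C\lambda^{-n}.
\]
Let $\bar y$ be the path from Lemma \ref{lem:key}, extended back to $t_N$ with zero control. By Assumption \ref{a:noise} we can shift time and apply a group element, so that it starts at $u^*$ at time $0$. It has the first two properties, and $\|h\|_{J_j}\le C\lambda^{(j-N)/2}$.

Let $v_j=\|\bar y(s_j)-\hat u(s_j)\|$. Apply \eqref{eq:expand} on each window, and use $\|S(t,s)\|\le M$. This gives
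\[
v_j\le C_2\sum_{i<j}\big(\lambda^{(i-N)/2}+v_i^2\big).
\]
Put $C_3=2C_2/(\sqrt\lambda-1)$, and fix $N_1$ with $C_3^2\lambda^{-N_1/2}\le1$. By induction, $v_j\le C_3\lambda^{(j-N)/2}$ for $j\le N-N_1$. On the last $N_1$ windows, $v_j\le C$ by Lemma \ref{lem:compare}. The same lemma gives $\mu_j\le C(v_j+\|h\|_{J_j})$, and the third property follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We verify the hypothesis of \eqref{eq:repeat}. Throughout, $r/\sigma$ is large.

\emph{Step 1: return to the orbit.} Start at a time when $d(u)\le r$, and regard $(u,0)$ as a path. By \eqref{eq:defect}, each window has defect at most $C\sigma$ with conditional probability at least $\frac12$. After $m$ such windows, (A) and Lemma \ref{lem:compare} give $d(u)\le\min\{\delta,Cr\}$. From then on \eqref{eq:halve} applies. So after a deterministic number $N'\le C\log(r/\sigma)$ of windows, we have $d(u)\le C\sigma$ with conditional probability at least $2^{-N'}$. After resetting, we may assume that $\|u(0)-u^*\|\le C\sigma$.

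\emph{Step 2: the noise on one window.} Take $(\bar y,h)$ from Lemma \ref{lem:optimal}, with $N$ to be chosen, and let $\QQ$ be the measure obtained by shifting by $h$. Put $w_j=\Pi(e^{-s_jX})(u(s_j)-\bar y(s_j))$. On $J_j$ we split the residual \eqref{eq:residual} as
\[
z(t,s_j)=\sigma\eta_j(t)+\zeta_j(t),\qquad\eta_j(t)=\int_{s_j}^te^{(t-s)A}G(\bar y(s))\rd\tW(s).
\]
By Lemma \ref{lem:compare}, $\sup_{J_j}\|u-\bar y\|\le C(\|w_j\|+\df(J_j))$. Since $G$ is Lipschitz, Lemma \ref{lem:max} and \eqref{eq:defect} give
\begin{equation}\label{eq:zeta}
\E_\QQ\big[\|\zeta_j\|_\infty\,\big|\,\cF_{s_j}\big]\le C\sigma(\|w_j\|+\sigma).
\end{equation}
Under $\QQ$, $\eta_j$ is a centered Gaussian element of $C(J_j;\cX)$. It is independent of $\cF_{s_j}$, and $\E_\QQ\|\eta_j\|_\infty\le C$. Let $\xi_j=\Pi(e^{-s_{j+1}X})(\Sigma\eta_j)(s_{j+1})$, with $\Sigma$ taken on $J_j$. This is a bounded linear function of $\eta_j$. Choose $C_4$ with $\QQ[\|\eta_j\|_\infty\le C_4/2]\ge\frac12$, and define
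\[
B_j=\Big\{\|\eta_j\|_\infty\le C_4,\ \|P_0\xi_j\|\le\frac1N,\ \int_{J_j}\langle h,\rd\tW\rangle\le0\Big\},\qquad E_j=B_j\cap\Big\{\|\zeta_j\|_\infty\le\frac\sigma N\Big\}.
\]
We claim that
\begin{equation}\label{eq:smallball}
\QQ[B_j]\ge C^{-1}N^{-2k_0},\qquad k_0=\dim\cV_0.
\end{equation}
On $\{\|\eta_j\|_\infty\le C_4/2\}$, the vector $P_0\xi_j$ lies in a fixed ball of $\cV_0$. Cover this ball by $CN^{k_0}$ sets of diameter $1/N$. Let $\eta,\eta'$ be independent copies of $\eta_j$. With probability at least $C^{-1}N^{-2k_0}$, both have norm at most $C_4/2$ and their images lie in the same set. In that case $(\eta-\eta')/\sqrt2$, which has the law of $\eta_j$, satisfies the first two conditions in $B_j$. By the symmetry $\tW\mapsto-\tW$, the third condition costs at most a factor $\frac12$. This proves \eqref{eq:smallball}.

\emph{Step 3: following the path.} We show that there is $L\ge1$, independent of $N$, such that
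\begin{equation}\label{eq:follow}
\|w_j\|\le L\sigma\quad\text{on }E_0\cap\dots\cap E_{j-1},\qquad0\le j\le N,
\end{equation}
provided that $L^2\sigma N\le1$. On $E_i\cap\{\|w_i\|\le L\sigma\}$ we apply \eqref{eq:expand} to $u$ and $\bar y$. Here $\Delta\le\|w_i\|+C\sigma$, so that $\Delta^2\le C\sigma/N$. This gives
\[
\|w_{i+1}-S^*(T_0)w_i-\sigma\xi_i\|\le C\big(\sigma/N+\mu_i\sigma+\mu_i\|w_i\|\big),
\]
with $C$ independent of $L$. On $E_0\cap\dots\cap E_{j-1}$, \eqref{eq:dich} gives
\[
\Big\|\sum_{i<j}S^*(s_{j-1-i})\xi_i\Big\|\le\sum_{i<j}\big(M/N+Ce^{-as_{j-1-i}}\big)\le C.
\]
So as long as $\|w_i\|\le L\sigma$ for all $i<j$, we have $\|w_j\|\le C_5\sigma+C_5\sum_{i<j}\mu_i\|w_i\|$, with $C_5$ independent of $L$ and $N$. By the discrete Gronwall inequality and induction, \eqref{eq:follow} holds for any $L\ge C_5\exp(C_5\sum_i\mu_i)$. By Lemma \ref{lem:optimal}, such an $L$ can be chosen independently of $N$.

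\emph{Step 4: conclusion.} Let $N$ be the largest integer with $r\lambda^{-N}\ge L\sigma$. Then $N$ is large, $N\le C\log(r/\sigma)$ and $\sigma\le r_1\lambda^{-N}$. In particular $L^2\sigma N\le1$. On $E_0\cap\dots\cap E_{j-1}$, the estimates \eqref{eq:zeta}--\eqref{eq:follow} and Markov's inequality give
\[
\QQ[E_j\mid\cF_{s_j}]\ge C^{-1}N^{-2k_0}-CL\sigma N\ge(2C)^{-1}N^{-2k_0}.
\]
On $E=\bigcap_{j<N}E_j$ we have $d(u(s_N))\ge r+r\lambda^{-N}-L\sigma\ge r$. Moreover $\int\langle h,\rd\tW\rangle\le0$ on $E$, and $\|h\|\le\nu(r)+C\sigma$. By \eqref{eq:shift} and Step 1, we can use \eqref{eq:repeat} with $T_1=(N+N')T_0$ and
\[
p=2^{-N'}(CN^{2k_0})^{-N}\exp\big(-\tfrac12(\nu(r)\sigma^{-1}+C)^2\big).
\]
Since $\nu(r)\le Kr$ and $N,N'\le C\log(r/\sigma)$, we have $p/T_1\ge\exp(-V(r)\sigma^{-2}-Cr\sigma^{-1})$. This proves the tail bound. Integrating it gives the upper bound for $\E\tau_r$.

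For the lower bound, let $p'$ be the exponential factor in part (i). Theorem \ref{thm:constant} and monotonicity give $V(r)\ge C^{-1}r^2$ on $(0,r_1]$. So $p'\le\frac14$ when $r/\sigma$ is large. Part (i) then gives $\PP[\tau_r\le(4p')^{-1}]\le\frac12$, and hence $\E\tau_r\ge(8p')^{-1}$.
\end{proof}

\appendix
\section{White noise in Bessel spaces}
For $f\in L^p(\R)\cap L^\infty(\R)$, let $M_f$ denote multiplication by $f$ on $L^2(\R)$. For $p\ge2$ and $s\le1$ we have $L^2\hookrightarrow H^{s-2,p}$. So $M_f$ maps into the extrapolation space of $\partial_x^2$ on $H^{s,p}$.

\begin{lemma}\label{lem:white}
For $2\le p<\infty$, $0\le s\le1$ and $0<t\le1$,
\[
\|e^{t\partial_x^2}M_f\|_{\gamma(L^2;H^{s,p})}\le Ct^{-\frac14-\frac s2}\|f\|_{L^p}.
\]
\end{lemma}
\begin{proof}
Let $k_t$ be the convolution kernel of $(I-\partial_x^2)^{s/2}e^{t\partial_x^2}$. By Plancherel's theorem,
\[
\|k_t\|_{L^2}^2=C\int_\R(1+\xi^2)^se^{-2t\xi^2}\rd\xi\le Ct^{-\frac12-s}.
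\]
The $\gamma(L^2;L^p)$-norm of an integral operator is equivalent to the $L^p_x(L^2_y)$-norm of its kernel \cite[Theorem 9.4.8]{HNVW}. The kernel here is $k_t(x-y)f(y)$. By Young's inequality its norm satisfies $\|k_t^2*f^2\|_{L^{p/2}}^{1/2}\le\|k_t\|_{L^2}\|f\|_{L^p}$.
\end{proof}

\end{document}
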